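\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\ga{\gamma}
\def\bL{\boldsymbol{L}}
\def\bM{\boldsymbol{M}}
\def\bN{\boldsymbol{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\tA{\widetilde{\mathcal{A}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Right inverses for the asymptotic Borel map in ultraholomorphic classes defined by arbitrary weight sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}
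{\bf Abstract}
\end{center}
The sectors in which the asymptotic Borel map is surjective are determined for the Carleman ultraholomorphic classes of every weight sequence $\bM$, with no growth condition. For uniform estimates, of Roumieu or Beurling type, surjectivity holds in a sector of opening $\ga\pi$ if and only if $\ga$ is smaller than Thilliez's index $\ga(\bM)$. Linear continuous right inverses are then given by a Laplace-type transform whose kernel and truncation point change from one term of the series to the next. For nonuniform asymptotics the critical opening $\ga(\bM)\pi$ is always admissible in the Beurling case. In the Roumieu case it is admissible exactly under an explicit condition, which may fail even for strongly regular sequences. We also characterize the existence of global right inverses of Roumieu type, and find the largest Carleman space of series that can be interpolated in an unbounded sector of any given opening.
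}

\bigskip

\section{Introduction}

By the Borel--Ritt--Gevrey theorem of J.-P.~Ramis~\cite{Ramis}, every Gevrey series of order $\alpha$ is the Gevrey asymptotic expansion of a function holomorphic in a given sector of opening at most $\alpha\pi$. The function is a truncated Laplace transform of the formal Borel transform of the series. The same problem may be posed when $(p!^\alpha)_p$ is replaced by a \emph{weight sequence} $\bM=(M_p)_{p\in\N_0}$, that is, one with $M_0=1$ whose quotients $m_p=M_{p+1}/M_p$ are positive, nondecreasing and unbounded. One then asks for which sectors the asymptotic Borel map $\cB$, which assigns to a function its expansion, is surjective, and whether it has linear continuous right inverses, also called extension operators.

After the first general results of J.~Schmets and M.~Valdivia~\cite{SV}, V.~Thilliez~\cite{Thilliez} introduced a growth index $\ga(\bM)$ and obtained extension operators in sectors of opening $\ga\pi$, $\ga<\ga(\bM)$, for strongly regular sequences. A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} constructed such operators by means of a truncated Laplace-type transform, whose kernel comes from a flat function and has moments equivalent to $\bM$. For sequences admitting a nonzero proximate order, J.~Sanz~\cite{Sanz} reached the opening $\ga(\bM)\pi$ in the class of functions with nonuniform asymptotic expansion.

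J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS1} showed that, for strongly regular sequences, no larger opening is possible. Building on the solution of the problem in a half-plane by A.~Debrouwere~\cite{D1}, they later replaced strong regularity by derivation closedness:
\begin{equation}\tag{dc}
M_{p+1}\le D^{p+1}M_p\quad\text{for some $D>0$ and all $p$}.
\end{equation}

\begin{theo}[\cite{JSS2}]\label{known}
Let $\bM$ be a weight sequence satisfying {\rm(dc)}. In the Roumieu classes in an unbounded sector of opening $\ga\pi$, the Borel map is surjective if $\ga<\ga(\bM)$, and it is not if $\ga>\ga(\bM)$.
\end{theo}

A constructive proof along the lines of~\cite{LMS} was given by these authors and I.~Miguel-Cantero~\cite{JMSS}. Condition (dc) has since been weakened to that of shifted moments, which still bounds $\log(m_{p+1}/m_p)$ by a geometric sequence (see~\cite{MC}). In the Beurling case, A.~Debrouwere~\cite{D2} solved the nonuniform problem for strongly regular sequences by methods from the theory of Fr\'echet spaces.

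To our knowledge, two questions remained open. The first is whether any growth condition is needed. The second is what happens for $\ga=\ga(\bM)$, which was not known in general even for strongly regular sequences (see the introductions of~\cite{D2,JMSS,JSS1}). The main aim of this paper is to answer both. The following statement summarizes Theorems~\ref{uniform} and~\ref{nonuniform}, Corollary~\ref{strong} and Example~\ref{failure}.

\begin{theo}\label{main}
Let $\bM$ be any weight sequence and $S$ a sector, bounded or not, of opening $\ga\pi$.
\begin{itemize}
\item[(i)] In the Roumieu and Beurling classes defined by uniform estimates in $S$, either for the derivatives or for the remainders, $\cB$ is surjective if and only if $\ga<\ga(\bM)$.
\item[(ii)] In the nonuniform Beurling class, $\cB$ is surjective if and only if $\ga\le\ga(\bM)$.
\item[(iii)] In the nonuniform Roumieu class, $\cB$ is surjective if and only if either $\ga<\ga(\bM)$, or $\ga=\ga(\bM)$ and condition $(E_\ga)$ of Definition~\ref{defE} holds. For strongly regular sequences this condition may hold or fail, and it amounts to
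\begin{equation}\label{simple}
\inf_{k\in\N}\ \liminf_{p\to\infty}\frac{m_{kp}}{k^{\ga}m_p}>0.
\end{equation}
\end{itemize}
Whenever $\cB$ is surjective it has linear continuous right inverses, defined on each Banach step in the Roumieu case and on the whole space in the Beurling case.
\end{theo}

In unbounded sectors even logarithmic convexity may be dropped from the hypotheses of (i), since it is forced, up to equivalence, by surjectivity (Corollary~\ref{arbitrary}). In Section~\ref{sectGlobal} we show that a right inverse on the whole Roumieu space exists, in one sector or in all of them, exactly under H.-J.~Petzsche's condition $(\beta_2)$; its role was known under (dc) from~\cite{D1,JSS2,SV}. In Section~\ref{sectMixed} we determine the exact loss of regularity in sectors which are too wide. The problems in several variables considered in~\cite{LMS} are not treated here.

We keep the truncated Laplace transform of~\cite{LMS,Ramis}, but we give up the search for a single kernel with the right moments, which is where growth conditions enter. Each term of the series is cut off separately, as in J.~F.~Ritt's original proof~\cite{Ritt} and in Petzsche's solution~\cite{Pet} of the ultradifferentiable problem: the $p$-th term has its own kernel and is truncated at a multiple of $1/m_p$. The necessary conditions come from applying the logarithmic integral, a classical tool in quasianalyticity~\cite{Mandelbrojt}, to functions whose expansion is a monomial.

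\section{Preliminaries}

\subsection{Notation}
We write $\N$ for the positive integers, $\N_0$ for the nonnegative ones, and $\mathcal R$ for the Riemann surface of the logarithm. Our problems are invariant under rotation, so we only use the sectors
$$S(\ga,\rho)=\{z\in\mathcal R:|\arg z|<\ga\pi/2,\ |z|<\rho\},\qquad 0<\ga<\infty,\quad 0<\rho\le\infty,$$
and put $S_\ga=S(\ga,\infty)$. All sequences $\bM$, $\bN$ are positive and start with $1$. Two of them are \emph{equivalent} if $C^{-p}M_p\le N_p\le C^pM_p$ for some $C$ and all $p$.

\subsection{Asymptotic expansions}
Let $S$ be a sector and $A>0$. We consider three Banach spaces. The space $\C[[z]]_{\bM,A}$ consists of the series $\hat f=\sum a_pz^p$ with $|\hat f|_{\bM,A}:=\sup_p|a_p|/(A^pM_p)<\infty$. The space $\cA_{\bM,A}(S)$ consists of the holomorphic functions in $S$ with $\sup_{q,z}|f^{(q)}(z)|/(A^qq!M_q)<\infty$. Finally, $\tA^u_{\bM,A}(S)$ consists of the holomorphic functions for which there is a series $\hat f=\sum a_pz^p$ with
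$$\|f\|_{A,S}:=\sup_{q\in\N_0,\ z\in S}\frac{|f(z)-\sum_{p<q}a_pz^p|}{A^qM_q|z|^q}<\infty.$$
We then write $f\sim\hat f$ or $\cB f=\hat f$, and we have $|\hat f|_{\bM,A}\le\|f\|_{A,S}$.

Unions over $A>0$, with the inductive topology, give the \emph{Roumieu} spaces, marked with the subscript $\{\bM\}$. Intersections give the \emph{Beurling} spaces, which are Fr\'echet and are marked with $(\bM)$. The symbol $[\bM]$ stands for either. The \emph{nonuniform} class $\tA_{[\bM]}(S(\ga,\rho))$ consists of the holomorphic functions which belong to $\tA^u_{[\bM]}(S(\delta,r))$ for all $\delta<\ga$ and $r<\rho$, and it carries the projective topology. In every case the Borel map is considered with values in $\C[[z]]_{[\bM]}$. Equivalent sequences define the same classes.

Taylor's formula and Cauchy's inequalities give the continuous inclusion and restriction maps (see~\cite[Section 2.3]{JSS2})
\begin{equation}\label{cauchy}
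\cA_{\bM,A}(S)\longrightarrow\tA^u_{\bM,A}(S),\qquad \tA^u_{\bM,A}(S_\delta)\longrightarrow\cA_{\bM,cA}(S_\ga)\quad(\ga<\delta),
\end{equation}
where $c$ depends only on $\ga$ and $\delta$. The next lemma turns surjectivity into estimates.

\begin{lemma}\label{baire}
Let $T_1\subset T_2\subset\cdots$ be sectors, possibly equal. Suppose that each series in $\C[[z]]_{\bN,1}$ is the expansion of a function, holomorphic in $\bigcup_nT_n$, which belongs to $\tA^u_{\{\bM\}}(T_n)$ for every $n$. Then there is a nondecreasing sequence $(A_n)$ in $\N$ with the following property: for every $J\in\N$ there exist $C_J\ge1$ and functions $\phi_p\sim z^p$ in $T_J$, $p\in\N$, such that
$$\|\phi_p\|_{A_n,T_n}\le C_J/N_p,\qquad 1\le n\le J.$$
\end{lemma}
\begin{proof}
Put $X=\C[[z]]_{\bN,1}$. Let $Z(A_1,\dots,A_J)$ be the set of the series in $X$ which are the expansion of a function $f$ as in the statement with $\|f\|_{A_n,T_n}<\infty$ for $n\le J$. The space $X$ is the union of the sets $Z(A_1)$, $A_1\in\N$, and $Z(A_1,\dots,A_J)$ is the union of the sets $Z(A_1,\dots,A_{J+1})$ over the integers $A_{J+1}\ge A_J$. By Baire's theorem we may choose the $A_n$ inductively so that no $Z(A_1,\dots,A_J)$ is meagre in $X$.

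The holomorphic functions in $T_J$ for which $|\cB f|_{\bN,1}+\max_{n\le J}\|f\|_{A_n,T_n}$ is finite form a Banach space. The map $\cB$ from it to $X$ has nonmeagre range, so it is onto and open. It only remains to lift the unit vectors $N_pz^p$.
\end{proof}

\subsection{Weight sequences}
Let $\bM$ be a weight sequence. Its counting function and its associated function are
$$\nu(t)=\#\{i\in\N_0:m_i\le t\},\qquad \omega(t)=\sup_{q\in\N_0}\log\frac{t^q}{M_q}=\sum_{i\ge0}\log^+\frac{t}{m_i}=\int_0^t\nu(s)\frac{ds}{s}.$$
The supremum is attained at $q=\nu(t)$, and $\omega(m_p)=\log(m_p^p/M_p)$. For $p\in\N$, $r,t>0$ and $B\ge1$ we put
$$\omega_p(t)=\max\{0,\omega(tm_p)-\omega(m_p)\},\qquad \Delta(r,B)=\omega(r)-\omega(r/B).$$
Note that $\omega_p(t)=0$ for $t\le1$, that $\Delta$ is nondecreasing in both variables, and that
\begin{equation}\label{Delta}
\Delta(m_p,B)=\sum_{i<p}\min\Big\{\log B,\log\frac{m_p}{m_i}\Big\}\le p\log B.
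\end{equation}

The \emph{growth index} $\ga(\bM)\in[0,\infty]$ is the supremum of the $\beta\ge0$ for which there is $a>0$ with
\begin{equation}\label{almost}
\frac{m_p}{(p+1)^\beta}\le a\,\frac{m_q}{(q+1)^\beta},\qquad p\le q.
\end{equation}
We shall use the following fact~\cite[Cor.~3.12]{JSSind}: for $\ga>0$,
\begin{equation}\label{index}
\ga<\ga(\bM)\quad\Longleftrightarrow\quad\sup_{q\in\N}\frac1q\sum_{k\ge q}\Big(\frac{m_q}{m_k}\Big)^{1/\ga}<\infty.
\end{equation}
A weight sequence is \emph{strongly regular} if $\ga(\bM)>0$ and it has moderate growth, that is, $M_{p+q}\le D^{p+q}M_pM_q$ for some $D$ and all $p,q$. This agrees with the definition in~\cite{Thilliez}, see~\cite{JSSind}.

\begin{lemma}\label{growth}
Let $\bM$ be a weight sequence.
\begin{itemize}
\item[(i)] If $0<\beta<\ga(\bM)$, there is $C_\beta$ with $\nu(tm_p)+\omega_p(t)\le C_\beta\,p\,t^{1/\beta}$ for $p\in\N$ and $t\ge1$.
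\item[(ii)] $\omega_p(t)\ge\omega(tm_p/B)-\omega(m_p)+\Delta(m_p,B)$ for $p\in\N$, $t>0$ and $B\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Apply (\ref{almost}) with $q=\nu(tm_p)-1\ge p$ to get $\nu(tm_p)\le(p+1)(at)^{1/\beta}$, and integrate with respect to $dt/t$.

(ii) For $t\le1$ the right-hand side equals $\omega(tm_p/B)-\omega(m_p/B)\le0$. For $t\ge1$ the inequality says that $\Delta(tm_p,B)\ge\Delta(m_p,B)$.
\end{proof}

\section{Functions with a monomial as asymptotic expansion}

In this section $\bM$ is a weight sequence.

\subsection{A truncated Laplace-type transform}

\begin{prop}\label{laplace}
Let $p\in\N$ and $K>0$, and let $W$ be holomorphic in $S_\ga$, real on $(0,\infty)$, with $W\le Kp$ on $(0,1]$. Suppose that for each $\delta<\ga$ there are $A>0$ and $b\ge0$ such that
\begin{equation}\label{kernel}
\re W(w)\ge\omega_p(|w|/A)-b,\qquad w\in S_\delta.
\end{equation}
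Then the function
$$\phi(z)=\frac1\mu\int_0^{1/m_p}u^pe^{-W(u/z)}\frac{du}{u},\qquad\text{where }\ \mu=\int_0^\infty s^pe^{-W(s)}\frac{ds}{s},$$
is holomorphic in $S_\ga$ and $\phi\sim z^p$. Moreover, whenever {\rm(\ref{kernel})} holds we have, for every $B\ge1$,
\begin{equation}\label{norm}
\|\phi\|_{AB,S_\delta}\le\frac{(1+AB+A^{-p})\,p}{M_p}\exp\big(Kp+b-\Delta(m_p,B)\big).
\end{equation}
\end{prop}
\begin{proof}
Put $D=AB$ and $E=\exp(b-\Delta(m_p,B))$. By (\ref{kernel}), Lemma~\ref{growth}(ii) and (\ref{Delta}), for $w\in S_\delta$ and $q\in\N_0$ we have
\begin{equation}\label{two}
|e^{-W(w)}|\le ED^q\frac{M_q}{M_p}m_p^{p-q}|w|^{-q},\qquad |e^{-W(w)}|\le e^b\le EB^p.
\end{equation}
Hence the integrals converge, $\phi$ is holomorphic, and the ray of integration in $\mu$ may be rotated within $S_\ga$. Also $\mu\ge e^{-Kp}/p$.

Fix $z\in S_\delta$ and put $t=1/(m_p|z|)$ and $g(s)=\exp(-W(se^{-i\arg z}))$. The substitution $u=s|z|$ and the rotation just mentioned give
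$$\mu\,\phi(z)=|z|^p\int_0^ts^{p-1}g(s)\,ds,\qquad \mu\,(z^p-\phi(z))=|z|^p\int_t^\infty s^{p-1}g(s)\,ds.$$
We insert the first bound of (\ref{two}) in the first integral if $q<p$, and in the second one if $q>p$. In both cases the integral of $s^{p-q-1}$ is at most $t^{p-q}$. So $\mu|\phi(z)|$ for $q<p$, and $\mu|\phi(z)-z^p|$ for $q>p$, are bounded by $ED^qM_q|z|^q/M_p$.

For $q=p$ we use the second bound of (\ref{two}) on $(0,1)$, and the first one, with exponent $p+1$, on $(1,\infty)$. Since $M_{p+1}=m_pM_p$, this yields
$$\mu|\phi(z)|\le E(B^p+D^{p+1})|z|^p=\frac{E(A^{-p}+D)}{M_p}\,D^pM_p|z|^p.$$
These estimates together give (\ref{norm}).
\end{proof}

Given functions $\phi_p\sim z^p$ in $S_\ga$, $p\in\N$, a number $R>0$ and a series $\hat f=\sum a_pz^p$, we put
\begin{equation}\label{operator}
T_R\hat f(z)=a_0+\sum_{p\ge1}a_pR^{-p}\phi_p(Rz).
\end{equation}

\begin{lemma}\label{sum}
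Suppose that $\|\phi_p\|_{D,S_\delta}\le CH^p/N_p$ for all $p\in\N$. If $R\ge2HA$, then $T_R$ is linear and continuous from $\C[[z]]_{\bN,A}$ into $\tA^u_{\bM,DR}(S_\delta)$, and $\cB T_R\hat f=\hat f$.
\end{lemma}
\begin{proof}
We have $\|\phi_p(R\,\cdot)\|_{DR,S_\delta}=\|\phi_p\|_{D,S_\delta}$, so the $p$-th term in (\ref{operator}) has norm at most $C2^{-p}|\hat f|_{\bN,A}$. Thus the series converges in $\tA^u_{\bM,DR}(S_\delta)$, where $\cB$ is continuous.
\end{proof}

\subsection{An upper bound for the coefficient}

\begin{prop}\label{obstruction}
Let $S=S(\ga,\rho)$, $p\in\N$ and $a\ne0$, and suppose that $\phi\sim az^p$ and $\|\phi\|_{1,S}\le1$. Put
$$\lambda=\max_{0\le j<p}(|a|/M_j)^{1/(p-j)}.$$
If $\lambda\rho>2^{\ga+1}$, then $\sum_{k\ge p}(\lambda/m_k)^{1/\ga}\le C(\ga)\,p$, where $C(\ga)\ge1$ depends only on $\ga$.
\end{prop}
\begin{proof}
Since $|a|\le M_p$, we have $\lambda\le m_p$. Let the maximum be attained at $j$, and put $\psi(w)=1-w^p\phi(1/w)/a$ for $1/w\in S$. The estimate for the remainder of order $j$ gives
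\begin{equation}\label{near}
|1-\psi(w)|\le(|w|/\lambda)^{p-j}.
\end{equation}
We claim that
\begin{equation}\label{far}
|\psi(w)|\le2\max\{1,|w|/\lambda\}^p\prod_{k\ge p}\min\{1,m_k/|w|\}.
\end{equation}
For $|w|<m_p$ this follows from (\ref{near}). For $|w|\ge m_p$, the remainder of order $\nu(|w|)>p$ shows that $|\psi(w)|$ is at most $M_p/|a|$ times the infinite product, and
$$\frac{M_p}{|a|}=\frac{M_p}{M_j\lambda^{p-j}}\le\Big(\frac{m_p}{\lambda}\Big)^{p-j}\le\Big(\frac{|w|}{\lambda}\Big)^p.$$

Now put $\lambda_0=2^{-\ga-1}\lambda>1/\rho$, $x_k=(m_k/\lambda_0)^{1/\ga}$ and
$$F(\xi)=(1+\xi)^{-\ga p}\,\psi\big(\lambda_0(1+\xi)^\ga\big),\qquad \re\xi\ge0.$$
By (\ref{near}), $|F(1)|\ge2^{-1-\ga p}$, and by (\ref{far}), $\log|F(\xi)|\le\log2-\ga\sum_{k\ge p}\log^+(|\xi|/x_k)$. Since $x_k\ge1$ for $k\ge p$,
$$\int_{-\infty}^\infty\log^+\frac{|y|}{x_k}\,\frac{dy}{1+y^2}\ge\int_{x_k}^\infty\log\frac{y}{x_k}\,\frac{dy}{y^2}=\frac1{x_k}.$$
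So Poisson's inequality at $\xi=1$ for the bounded holomorphic function $F$ gives
$$-(1+\ga p)\log2\le\log2-\frac{\ga}{\pi}\sum_{k\ge p}\frac1{x_k},$$
and the result follows.
\end{proof}

\section{Right inverses for the asymptotic Borel map in uniform classes}

\begin{theo}\label{uniform}
Let $\bM$ be a weight sequence and $S=S(\ga,\rho)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\ga<\ga(\bM)$.
\item[(ii)] There is $c>0$ such that, for every $A>0$, $\cB$ has a linear continuous right inverse from $\C[[z]]_{\bM,A}$ into $\cA_{\bM,cA}(S)$.
\item[(iii)] $\cB$ has a linear continuous right inverse from $\C[[z]]_{(\bM)}$ into $\cA_{(\bM)}(S)$.
\item[(iv)] $\cB$ is surjective on at least one of the four classes $\cA_{[\bM]}(S)$, $\tA^u_{[\bM]}(S)$.
\end{itemize}
In this case $\cB$ is surjective on all four classes.
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii),\,(iii). Choose $\ga<\beta<\beta'<\ga(\bM)$, and let $W(w)=p\,w^{1/\beta}$ in $S_\beta$. For $\delta<\beta$ we have
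$$\re W(w)\ge p\cos\Big(\frac{\pi\delta}{2\beta}\Big)|w|^{1/\beta},\qquad w\in S_\delta.$$
By Lemma~\ref{growth}(i), applied to $\beta'$, (\ref{kernel}) holds for every $A>0$ with $b=b_0p$, where $b_0$ does not depend on $p$. Let $\phi_p$ be the functions given by Proposition~\ref{laplace}, with $K=1$, and fix $\delta\in(\ga,\beta)$. By (\ref{norm}) with $B=1$, for every $D>0$ there is $H_D$ such that
$$\|\phi_p\|_{D,S_\delta}\le H_D^p/M_p,\qquad p\in\N.$$
Lemma~\ref{sum}, with $D=1$ and $R=2H_1A$, and (\ref{cauchy}) give (ii). The same lemma shows that, for every $D$, the operator $T_1$ is continuous from $\C[[z]]_{\bM,1/(2H_D)}$ into $\tA^u_{\bM,D}(S_\delta)$. Together with (\ref{cauchy}), this gives (iii).

By (\ref{cauchy}), (ii) implies surjectivity on both Roumieu classes, and (iii) on both Beurling classes.

(iv)$\Rightarrow$(i). By (\ref{cauchy}) we may assume that the class is $\tA^u_{[\bM]}(S)$. Then there are $A,C\ge1$ and functions $\phi_p\sim z^p$ with
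\begin{equation}\label{lift}
\|\phi_p\|_{A,S}\le C^p/M_p,\qquad p\in\N.
\end{equation}
In the Roumieu case this is Lemma~\ref{baire} with $T_n=S$ and $J=1$. In the Beurling case, by the open mapping theorem the image of $\{f:\|f\|_{1,S}\le1\}$ contains $\varepsilon^{p+1}M_pz^p$ for some $\varepsilon\in(0,1)$ and all $p$.

Let $p=2q$, and apply Proposition~\ref{obstruction} to $\phi(z)=M_pC^{-p}\phi_p(z/A)$. Here $a=M_p(CA)^{-p}$, so
$$\lambda\ge(a/M_q)^{1/q}\ge m_q/(CA)^2.$$
For large $q$ we have $\lambda\rho>2^{\ga+1}$, and therefore $\sum_{k\ge2q}(m_q/m_k)^{1/\ga}=O(q)$. The terms with $q\le k<2q$ add at most $q$, and (\ref{index}) gives (i).
\end{proof}

\begin{rem}
The operator just constructed is
$$T_R\hat f(z)=a_0+\sum_{p\ge1}\frac{a_p\,p^{\beta p}}{\beta\,\Gamma(\beta p)}\int_0^{1/(Rm_p)}u^p\exp\big(-p(u/z)^{1/\beta}\big)\frac{du}{u}.$$
The sequence $\bM$ only enters through $\beta$, $R$ and the truncation points. If $m_p$ is replaced by $p^\beta$, the substitution $v=p^\beta u$ turns this formula into the classical truncated Laplace transform.
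\end{rem}

\begin{coro}\label{arbitrary}
Let $\bM$ be any sequence of positive numbers with $M_0=1$, and $S=S_\ga$. Then each of {\rm(ii), (iii)} and {\rm(iv)} in Theorem~\ref{uniform} holds if and only if $\bM$ is equivalent to a weight sequence whose growth index exceeds $\ga$.
\end{coro}
\begin{proof}
It suffices to show that (iv) makes $\bM$ equivalent to a weight sequence. The proof of (\ref{lift}) did not use logarithmic convexity. For $j\le p<k$, the inequality $|z|^p\le|\phi_p(z)|+|\phi_p(z)-z^p|$ gives
$$M_pt^p\le(CA)^p(M_jt^j+M_kt^k),\qquad t>0.$$
Choosing $t$ with $M_jt^j=M_kt^k$, and taking the infimum over $j$ and $k$, we obtain $M_p\le2(CA)^pM^c_p$, where $\bM^c$ is the largest logarithmically convex minorant of $\bM$. So $\bM^c$ is equivalent to $\bM$.

If the quotients of $\bM^c$ were bounded, (\ref{lift}) would give $\phi_1(z)=z$ near the vertex, hence in all of $S_\ga$. This is impossible, because $\phi_1$ is bounded.
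\end{proof}

\section{Nonuniform asymptotics in the sector of critical opening}

In this section $\bM$ is a weight sequence and $t_n=2^{n\ga}$.

\begin{defin}\label{defE}
We say that $\bM$ satisfies $(E_\ga)$ if there are $C\ge1$ and a nondecreasing sequence $(B_n)_{n\in\N}$ in $[1,\infty)$ such that, for every $N\in\N$, there is $r_N$ with
\begin{equation}\label{E}
\nu(t_Nr)\le C\,2^N\Big(\nu(r)+\sum_{n=1}^N2^{-n}\Delta(r,B_n)\Big),\qquad r\ge r_N.
\end{equation}
\end{defin}

For sequences of moderate growth the sum may be omitted, as we shall see in Corollary~\ref{strong}.

\begin{theo}\label{nonuniform}
Let $\bM$ be a weight sequence and $S=S(\ga,\rho)$.
\begin{itemize}
\item[(i)] $\cB$ is surjective on $\tA_{(\bM)}(S)$ if and only if $\ga\le\ga(\bM)$. In this case it has a linear continuous right inverse.
\item[(ii)] $\cB$ is surjective on $\tA_{\{\bM\}}(S)$ if and only if either $\ga<\ga(\bM)$, or $\ga=\ga(\bM)$ and $(E_\ga)$ holds. In this case there are constants $c_\delta$, $0<\delta<\ga$, and for every $A>0$ a linear right inverse on $\C[[z]]_{\bM,A}$ which is continuous into each space $\tA^u_{\bM,c_\delta A}(S_\delta)$.
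\end{itemize}
\end{theo}

If $\cB$ is surjective on $\tA_{[\bM]}(S)$, then Theorem~\ref{uniform}, applied in the sectors $S(\delta,r)$ with $\delta<\ga$ and $r<\rho$, gives $\ga\le\ga(\bM)$. The same theorem covers the case $\ga<\ga(\bM)$. So, until the end of the proof, \emph{we assume that $\ga=\ga(\bM)\in(0,\infty)$}.

\subsection{A family of kernels}
Powers of $w$ no longer suffice. The functions constructed next play the part of those obtained from proximate orders in~\cite{JSS1,Sanz}, but they come with control of the negative part of $\re W$. For $n\in\N_0$ put
$$d_n=\sup\Big\{\frac{\nu(t_lm_p)+\omega_p(t_l)}{2^lp}:p\in\N,\ 0\le l\le n\Big\},\qquad D_n=(n+1)d_{2n}.$$
Both sequences are nondecreasing, and $D_n\ge d_n\ge1$. By Lemma~\ref{growth}(i), $\log D_n=o(n)$. Hence the numbers $\kappa_n=\min\{1,n^{-1}\log_2(2n^2D_n)\}$ are positive and tend to $0$, and
$$K:=1+\sum_{n\ge1}D_n2^{-n\kappa_n}<\infty.$$

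\begin{lemma}\label{blocks}
For every $\delta<\ga$ there are $\varepsilon_\delta>0$ and $n_\delta\in\N$ with the following property. Let $p\in\N$ and $0=s_0\le s_1\le\cdots$, with $s_n\le2^nD_np$, and put
$$G_N=2^Np+\sum_{n=1}^N2^{N-n}s_n,\qquad N\in\N_0.$$
Then there is a function $W$, holomorphic in $S_\ga$ and real on $(0,\infty)$, with $W\le Kp$ on $(0,1]$, such that for all $\delta<\ga$ and $w\in S_\delta$,
$$\re W(w)\ge-s_{n_\delta},\qquad\text{and}\qquad\re W(w)\ge\varepsilon_\delta G_N-s_{n_\delta}\quad\text{if }|w|\ge t_N.$$
\end{lemma}
\begin{proof}
Let $\zeta=w^{1/\ga}$, so that $\re\zeta>0$, and put
$$\eta_n=\frac{\zeta}{\zeta+2^n},\qquad W_n=\zeta\,\eta_n^{\kappa_n},\qquad W=p\,\zeta+\sum_{n\ge1}2^{-n}(s_n-s_{n-1})W_n.$$
Since $|W_n|\le\max\{1,|\zeta|\}^22^{-n\kappa_n}$, the series converges locally uniformly, and $W\le Kp$ on $(0,1]$.

We need three properties of $W_n$. First, $|\arg\eta_n|\le|\arg\zeta|$, so $|\arg W_n|\le(1+\kappa_n)|\arg\zeta|$. Second, $|W_n|\ge|\zeta|/2$ if $|\zeta|\ge2^n$. Third, $|W_n-\zeta|\le2^n$. To see this, note that the Taylor coefficients of $1-(1-y)^{\kappa_n}$ are nonnegative and add up to $1$. As $|1-\eta_n|<1$, it follows that $|1-\eta_n^{\kappa_n}|\le|1-\eta_n|\le2^n/|\zeta|$.

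Choose $\delta'\in(\delta,\ga)$, and $n_\delta$ such that $(1+\kappa_n)\delta\le\delta'$ for $n>n_\delta$. Put $c=\cos(\pi\delta'/(2\ga))$. In $S_\delta$ we have $\re W_n\ge c|W_n|$ for $n>n_\delta$, and $\re W_n\ge c|\zeta|-2^n$ for every $n$. Therefore
$$\re W\ge\frac c2|\zeta|\Big(p+\sum_{n\ge1,\ 2^n\le|\zeta|}2^{-n}(s_n-s_{n-1})\Big)-s_{n_\delta}.$$
Summation by parts gives $\sum_{n=1}^N2^{-n}(s_n-s_{n-1})\ge\frac12\sum_{n=1}^N2^{-n}s_n$, so we may take $\varepsilon_\delta=c/4$.
\end{proof}

\subsection{Construction of the right inverses}

\begin{proof}[Proof of Theorem~\ref{nonuniform}(i)]
For each $p$ apply Lemma~\ref{blocks} with $s_n=2^nD_np$, $n\in\N$. Fix $\delta<\ga$ and $l\in\N$, and let $A=1/t_l$. If $t_N\le|w|<t_{N+1}$ and $N>l$, then
$$\omega_p(|w|/A)\le\omega_p(t_{N+1+l})\le2^{N+1+l}d_{2N}\,p\le\frac{2^{l+1}}{N+1}G_N.$$
This is at most $\varepsilon_\delta G_N$ from some $N_0$ on, where $N_0$ does not depend on $p$. For $|w|\le t_{N_0}$ we have $\omega_p(|w|/A)=O(p)$ by Lemma~\ref{growth}(i). Hence (\ref{kernel}) holds with $b=O(p)$.

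Proposition~\ref{laplace} now provides functions $\phi_p\sim z^p$ in $S_\ga$ such that, for all $\delta<\ga$ and $A>0$, there is $H$ with $\|\phi_p\|_{A,S_\delta}\le H^p/M_p$ for every $p$. By Lemma~\ref{sum}, $T_1$ is the required right inverse.
\end{proof}

In the Roumieu case this is not enough. The dilation $R$ in (\ref{operator}) has to be the same for all $\delta$, so we need a constant $H$ which does not depend on $\delta$. We obtain it by compensating the term $b$ in (\ref{norm}) with $\Delta(m_p,B)$.

\begin{proof}[Proof of the sufficiency in Theorem~\ref{nonuniform}(ii)]
Assume $(E_\ga)$, with $r_N$ increasing to infinity. Let $N(p)$ be the number of indices $N$ with $r_N\le m_p$, so that $N(p)\to\infty$. For each $p$ define the nondecreasing sequence
$$s_n=\min\{\Delta(m_p,B_n),\,2^nD_np\}\quad(1\le n\le N(p)),\qquad s_n=2^nD_np\quad(n>N(p)),$$
and let $G_N$ and $W$ be as in Lemma~\ref{blocks}. We claim that
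\begin{equation}\label{claim}
\nu(t_Nm_p)\le CD_0G_N,\qquad N,p\in\N.
\end{equation}
Let $l$ be the largest index in $\{1,\dots,N\}$ with $s_l=2^lD_lp$, and $l=0$ if there is none. In either case
$$\nu(t_lm_p)+\omega_p(t_l)\le2^lD_lp\le D_0G_l,$$
which proves (\ref{claim}) if $l=N$. If $l<N$, then $N\le N(p)$, and $s_n=\Delta(m_p,B_n)$ for $l<n\le N$. We apply (\ref{E}) with $N-l$ in place of $N$ and with $r=t_lm_p\ge r_{N-l}$. For $1\le n\le N-l$ we have
$$\Delta(r,B_n)\le\omega_p(t_l)+\Delta(m_p,B_n)\le\omega_p(t_l)+s_{n+l}.$$
Consequently,
$$\nu(t_Nm_p)\le C\,2^{N-l}\Big(D_0G_l+\sum_{n=1}^{N-l}2^{-n}s_{n+l}\Big)\le CD_0G_N,$$
as claimed. Since $G_{n+1}\ge2G_n$, it follows that
$$\omega_p(t_N)\le\ga\log2\sum_{n=1}^N\nu(t_nm_p)\le C'G_N,\qquad C'=2\ga CD_0.$$

Given $\delta<\ga$, choose $k\in\N$ with $2^{1-k}C'\le\varepsilon_\delta$. If $|w|\le t_k$, then $\omega_p(|w|/t_k)=0$. If $t_N\le|w|<t_{N+1}$ with $N\ge k$, then
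$$\omega_p(|w|/t_k)\le C'G_{N+1-k}\le\varepsilon_\delta G_N.$$
So (\ref{kernel}) holds with $A=t_k$ and $b=s_{n_\delta}$. Let $\phi_p$ be given by Proposition~\ref{laplace}, and take $B=B_{n_\delta}$ in (\ref{norm}). We have $b\le\Delta(m_p,B)$ as soon as $N(p)\ge n_\delta$, hence for all but finitely many $p$. Thus there is $C_\delta$ such that
$$\|\phi_p\|_{AB,S_\delta}\le C_\delta\,(2e^K)^p/M_p,\qquad p\in\N.$$
As $K$ does not depend on $\delta$, Lemma~\ref{sum} shows that for every $A'>0$ the operator $T_R$ with $R=4e^KA'$ has the required properties on $\C[[z]]_{\bM,A'}$.
\end{proof}

\subsection{Necessity of the condition}

\begin{proof}[Proof of the necessity in Theorem~\ref{nonuniform}(ii)]
Suppose that $\cB$ is surjective on $\tA_{\{\bM\}}(S)$. Fix $\rho'<\rho$, and let $T_n=S(\ga_n,\rho')$, where $\ga_n\pi/2=\ga\arctan2^{n+1}$. Let $(A_n)$ be given by Lemma~\ref{baire} with $\bN=\bM$. Put $B_n=2^{\ga+1}A_1A_n$, and fix $l\in\N$ with $t_l\ge eB_1$.

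Given $N\in\N$, let $J=N+l$, and take $C_J$ and $\phi_p$ from that lemma. Let $r$ be large, $q=\nu(r)$ and $p=2q$. We may assume that $\nu(t_Nr)>p$, for otherwise (\ref{E}) holds with $C=1$. In the closed half-disc $\Omega=\{\re\xi\ge0,\ |\xi|\le2^J\}$ put
$$w=\frac{r(1+\xi)^\ga}{2^{\ga+1}A_1},\qquad\psi=1-w^p\phi_p(1/w),\qquad F(\xi)=(1+\xi)^{-\ga p}\,\psi.$$
For large $r$ we have $1/w\in T_n$ if $|\xi|\le2^n$, and $1/w\in T_1$ if $|\arg\xi|\le\pi/4$. In particular, $F$ is holomorphic near $\Omega$.

Let $1/w\in T_n$, $n\le J$, and $j=\nu(|w|/A_n)$. The estimate for the remainder of order $j$ of $\phi_p$ shows that
$$C_J\frac{|w|^p}{M_p}e^{-\omega(|w|/A_n)}\le C_J|1+\xi|^{\ga p}\exp\Big(\omega(r)-\omega\big(r|1+\xi|^\ga/B_n\big)\Big)$$
is an upper bound for $|1-\psi|$ if $j\le p$, and for $|\psi|$ if $j>p$. Since $|1+\xi|\ge1$, in both cases we get
\begin{equation}\label{side}
\log|F(\xi)|\le\log(2C_J)+\Delta(r,B_n),\qquad\xi\in\Omega,\quad|\xi|\le2^n,\quad1\le n\le J.
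\end{equation}
On the arc $\Gamma=\{|\xi|=2^J,\ |\arg\xi|\le\pi/4\}$ we may take $n=1$. There $|w|/A_1\ge et_Nr$, so $j>p$ and
\begin{equation}\label{arc}
\log|F(\xi)|\le\log C_J+\omega(r)-\omega(et_Nr)\le\log C_J-\nu(t_Nr),\qquad\xi\in\Gamma.
\end{equation}
At $\xi=1$ we have $|w|=r/(2A_1)$. As $m_q>r$, the remainder of order $q$ gives
$$|1-\psi|\le C_J(A_1|w|)^qM_q/M_{2q}\le C_J2^{-q}.$$
Hence $\log|F(1)|\ge-(1+\ga p)\log2$ for large $r$.

Consider the harmonic measure of $\partial\Omega$ seen from $\xi=1$, and write $R=2^J$. On the diameter it is dominated by that of the half-plane, $dy/(\pi(1+y^2))$. On the semicircle $\xi=Re^{i\theta}$ it is, by reflection, the difference of the Poisson kernels of the disc at $1$ and $-1$, namely
$$\frac{2}{\pi}\,\frac{R(R^2-1)\cos\theta}{|R^2e^{2i\theta}-1|^2}\,d\theta.$$
So there are absolute constants $c_1,c_2>0$ such that $\Gamma$ has measure at least $c_12^{-J}$, and the part of $\partial\Omega$ where $|\xi|>2^{n-1}$ has measure at most $c_22^{-n}$ for $n\le J$. Increasing $c_2$ if necessary, we deduce from the subharmonicity of $\log|F|$, (\ref{side}) and (\ref{arc}) that
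$$-(1+2\ga q)\log2\le\log(2C_J)+c_2\sum_{n=1}^J2^{-n}\Delta(r,B_n)-c_12^{-J}\nu(t_Nr).$$
For large $r$ we have $\log(2C_J)\le q=\nu(r)$. Moreover, by monotonicity,
$$\sum_{n=1}^{N+l}2^{-n}\Delta(r,B_n)\le3\sum_{n=1}^N2^{-n}\Delta(r,B_{n+l}).$$
This proves (\ref{E}) for the sequence $(B_{n+l})_{n\in\N}$, with a constant which depends only on $\ga$ and $l$.
\end{proof}

\subsection{Strongly regular sequences}

\begin{coro}\label{strong}
Let $\bM$ be strongly regular and $\ga=\ga(\bM)$. Then $\cB$ is surjective on $\tA_{\{\bM\}}(S_\ga)$ if and only if {\rm(\ref{simple})} holds.
\end{coro}
\begin{proof}
Moderate growth gives $m_p^p\le M_{2p}/M_p\le D^{2p}M_p$. Taking $p=\nu(r)$, we find that $\Delta(r,B)\le\omega(r)\le\omega(m_p)\le2\nu(r)\log D$. So $(E_\ga)$ is equivalent to the existence of $C$ with
\begin{equation}\label{nusimple}
\limsup_{r\to\infty}\frac{\nu(tr)}{\nu(r)}<Ct^{1/\ga}\qquad\text{for all }t\ge1.
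\end{equation}
Suppose that (\ref{simple}) holds, so that there is $c\in(0,1]$ with $m_{kp}\ge ck^\ga m_p$ for each $k$ and all large $p$. With $p=\nu(r)$ we get $\nu(ck^\ga r)\le k\nu(r)$ for large $r$, and (\ref{nusimple}) follows.

Conversely, assume (\ref{nusimple}), and let $k\ge C$, $t=(k/C)^\ga$ and $r=m_p/2$. For large $p$ we have $\nu(tr)\le k\nu(r)\le kp$, that is, $m_{kp}>tm_p/2$. Since $m_{kp}\ge m_p$ for the remaining values of $k$, (\ref{simple}) follows.
\end{proof}

Condition (\ref{simple}) holds if $m_{kp}/m_p\to k^\ga$ for every $k$, which agrees with~\cite{Sanz}. It does not hold for all strongly regular sequences.

\begin{exam}\label{failure}
Let $\ga>0$ and
$$g(s)=-\sum_{n\ge2}2^{-n}\operatorname{dist}(s,4^n\Z),\qquad m_p=(p+1)^\ga\exp\big(\ga\,g(\log(p+1))\big).$$
For $u\ge0$ we have $|g(s+u)-g(s)|\le\min\{u/2,4\sqrt u\}$. The first bound shows that $\bM$ is a weight sequence with $M_{p+q}\le\binom{p+q}{p}^{3\ga/2}M_pM_q$, and the second one that $\ga(\bM)=\ga$. So $\bM$ is strongly regular.

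As $J\to\infty$ we have $g(4^J+u)-g(4^J)\to g(u)$. Taking $p=\lfloor\exp(4^J)\rfloor$, we get
$$\liminf_{p\to\infty}\frac{m_{kp}}{k^\ga m_p}\le e^{\ga g(\log k)}.$$
Since $g$ is Lipschitz and $g(4^n/2)\le-2^{n-1}$, (\ref{simple}) fails. Thus the Borel map is surjective on $\tA_{(\bM)}(S_\ga)$, but not on $\tA_{\{\bM\}}(S_\ga)$.
\end{exam}

\section{Global right inverses in the Roumieu case}\label{sectGlobal}

The operators in Theorem~\ref{uniform}(ii) depend on $A$. We now decide when one operator serves for all $A$. A weight sequence satisfies Petzsche's condition $(\beta_2)$~\cite{Pet} if for every $Q>0$ there is an integer $k\ge2$ with
$$\liminf_{j\to\infty}\frac1{(k-1)j}\sum_{i=j}^{kj-1}\log\frac{m_{kj-1}}{m_i}>Q.$$

\begin{theo}\label{global}
For a weight sequence $\bM$ the following are equivalent, and they imply that $\ga(\bM)=\infty$:
\begin{itemize}
\item[(i)] $\bM$ satisfies $(\beta_2)$.
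\item[(ii)] For every $Q>0$ there is $B>1$ such that $\Delta(m_p,B)\ge Qp$ for all large $p$.
\item[(iii)] For every $\ga>0$, $\cB$ has a linear continuous right inverse from $\C[[z]]_{\{\bM\}}$ into $\cA_{\{\bM\}}(S_\ga)$.
\item[(iv)] For some sector $S$, $\cB$ has a linear continuous right inverse from $\C[[z]]_{\{\bM\}}$ into $\tA^u_{\{\bM\}}(S)$.
\end{itemize}
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii). Let $k$ correspond to $4Q$ in $(\beta_2)$, and put $B=e^{2kQ}$. For large $p$ let $j=\lfloor p/k\rfloor$, so that $j\ge p/(2k)$ and $(k-1)j\ge p/4$. If $m_p/m_j\le B$, the terms with $j\le i<kj$ in (\ref{Delta}) add up to at least $4Q(k-1)j\ge Qp$. Otherwise the terms with $i<j$ add up to $j\log B\ge Qp$.

(ii)$\Rightarrow\ga(\bM)=\infty$. Let $Q$ and $B$ be as in (ii), and put $h(r)=\Delta(r,B)$. For large $r$ and $p=\nu(r)-1$ we have $h(r)\ge h(m_p)\ge Q\nu(r)/2$. Hence $rh'(r)\le\nu(r)\le2h(r)/Q$ almost everywhere, and $h(tr)\le t^{2/Q}h(r)$ for $t\ge1$. Since $h(r)\le\nu(r)\log B$, we obtain
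$$\nu(tr)\le\frac{2\log B}{Q}\,t^{2/Q}\nu(r),\qquad t\ge1,\quad r\text{ large}.$$
With $r=m_p/2$ and $tr=m_q$, $q\ge p$, this gives (\ref{almost}) for $\beta=Q/2$. As $Q$ is arbitrary, $\ga(\bM)=\infty$.

(ii)$\Rightarrow$(iii). Choose $\ga<\delta<\beta<\infty$, and let $W$ and $\phi_p$ be as in the proof of Theorem~\ref{uniform}. By Lemma~\ref{growth}(i), (\ref{kernel}) holds with $b=0$ for some $A=A_0\ge1$ which does not depend on $p$. So
$$\|\phi_p\|_{A_0B,S_\delta}\le(2+A_0B)\,p\,e^{p-\Delta(m_p,B)}/M_p,\qquad B\ge1.$$
By (ii), for every $A>0$ there is $B$ such that this is $O((2A)^{-p}/M_p)$. By Lemma~\ref{sum} and (\ref{cauchy}), $T_1$ is continuous on each step $\C[[z]]_{\bM,A}$, hence on their inductive limit.

(iii)$\Rightarrow$(iv) follows from (\ref{cauchy}).

(iv)$\Rightarrow$(i). Let $\phi_p$ be the image of $z^p$. By Grothendieck's factorization theorem~\cite[Thm.~24.33]{MV}, a continuous linear map from a Banach space into an (LB) space maps it continuously into some step. So for each $B\ge1$ there are $A_B,C_B\ge1$ with
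$$\|\phi_p\|_{A_B,S}\le\frac{C_B}{B^pM_p},\qquad p\in\N.$$
Put $z_p=1/(2A_1^2m_{2p})$, which lies in $S$ for large $p$. The remainder of order $2p$, with $B=1$, gives $|\phi_p(z_p)-z_p^p|\le C_12^{-p}z_p^p$, so $|\phi_p(z_p)|\ge z_p^p/2$ for large $p$. Comparing this with the bound for the remainder of order $j\le p$, we get
$$\sum_{i=j}^{p-1}\log\frac{m_{2p}}{m_i}\ge p\log\frac{B}{2A_1^2}-j\log A_B-\log(2C_B).$$
Take $B>2A_1^2$, $k\ge3$ and $p=\lfloor(kj-1)/2\rfloor$. It follows that the lower limit in $(\beta_2)$ is at least
$$\frac12\log\frac{B}{2A_1^2}-\frac{\log A_B}{k-1}.$$
We conclude by choosing first $B$, and then $k$, large enough.
\end{proof}

\begin{rem}
In the introduction of the arXiv version of~\cite{JSS2} it is stated that $\ga(\bM)=\infty$ is stronger than $(\beta_2)$ and guarantees global right inverses. By Theorem~\ref{global} the implication goes the other way, and it cannot be reversed. Indeed, let
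$$g(s)=\sum_{n\ge0}2^n\lfloor2^{-n}s\rfloor,\qquad m_p=\exp g(\log(p+1)).$$
Then (dc) holds, and $\ga(\bM)=\infty$ because $g(s+u)-g(s)\ge nu-2^n$ for all $s,u\ge0$ and $n\in\N$. The function $g$ only increases at the integers, and its jump at $2^J-u$, $1\le u<2^J$, is less than $2u$. So for $p+1=\lfloor\exp(2^J)\rfloor$ and every $B$,
$$\Delta(m_p,B)\le\sum_{i<p}\log\frac{m_p}{m_i}\le\sum_{u\ge1}2u\exp(2^J-u)\le Cp,$$
with an absolute constant $C$. Hence (ii) fails.
\end{rem}

\section{On the loss of regularity in wider sectors}\label{sectMixed}

When $\ga\ge\ga(\bM)$, one may still ask which spaces $\C[[z]]_{\{\bN\}}$ lie in the range of $\cB$. Sufficient conditions were given in~\cite{JSSmixed}. We show that there is a largest such space, unless there is none. For $p\in\N$ put
$$\tau_p=\Big(\frac1p\sum_{k\ge p}m_k^{-1/\ga}\Big)^{-\ga},\qquad L_p=\min_{0\le j\le p}M_j\tau_p^{\,p-j},$$
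with $\tau_p=L_p=0$ if the series diverges, and let $L_0=1$. The sequence $\bL$ is a ramified version of the one which G.~Schindl~\cite{Schindl}, following J.~Schmets and M.~Valdivia~\cite{SVmixed}, showed to be maximal for the ultradifferentiable Borel map.

\begin{theo}\label{mixed}
Let $\bM$ be a weight sequence, $\bN$ any positive sequence with $N_0=1$, and $\ga>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\C[[z]]_{\{\bN\}}\subset\cB\big(\tA^u_{\{\bM\}}(S_\ga)\big)$.
\item[(ii)] There is $C$ such that $N_p\le C^pL_p$ for all $p\in\N$.
\item[(iii)] There is $c>0$ such that, for every $A>0$, $\cB$ has a linear continuous right inverse from $\C[[z]]_{\bN,A}$ into $\tA^u_{\bM,cA}(S_\ga)$.
\end{itemize}
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii). Lemma~\ref{baire} gives $A,C\ge1$ and $\phi_p\sim z^p$ with $\|\phi_p\|_{A,S_\ga}\le C/N_p$. We apply Proposition~\ref{obstruction} to $N_pC^{-1}\phi_p(z/A)$, for which $a=N_p/(CA^p)$, and obtain $\lambda\le C(\ga)^\ga\tau_p$. Since $a\le M_j\lambda^{p-j}$ for $0\le j\le p$, it follows that $a\le C(\ga)^{\ga p}L_p$.

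(ii)$\Rightarrow$(iii). By (ii), $\tau_p>0$. Fix $p\in\N$, and put $l=\lceil\ga\rceil$, $n=lp$ and $x_k=(m_k/\tau_p)^{1/\ga}$, so that $\sum_{k\ge p}1/x_k=p$. The entire function
$$P(\zeta)=(1+\zeta)^n\prod_{k\ge p}(1+\zeta/x_k)^l$$
has nonnegative Taylor coefficients, whose sum $P(1)$ is at most $H:=(2e)^n$. Let $P_0$ be the sum of the terms of degree less than $n$ in its Taylor series. For $z\in S_\ga$ put
$$\zeta=(\tau_pz)^{-1/\ga},\qquad\chi=1-\frac{P_0(\zeta)}{P(\zeta)},\qquad\phi_p(z)=z^p\chi.$$
As $\re\zeta>0$ and $l\ge\ga$, we have
$$|P(\zeta)|\ge\max\{1,|\zeta|\}^n\prod_{k\ge p}\max\Big\{1,\frac1{m_k|z|}\Big\},\qquad|P_0(\zeta)|\le H\max\{1,|\zeta|\}^n.$$
Hence $|1-\chi|\le HM_q|z|^{q-p}/M_p$ for $q\ge p$, and in particular $|\chi|\le2H$. For $|\zeta|\le1$ we also have
$$|\chi|\le|P(\zeta)-P_0(\zeta)|\le H|\zeta|^n\le H(\tau_p|z|)^{-p}.$$
So $|\chi|\le2H(\tau_p|z|)^{q-p}$ for $0\le q\le p$ and all $z\in S_\ga$. By the definition of $L_p$, these estimates say that $\phi_p\sim z^p$ and $\|\phi_p\|_{1,S_\ga}\le2(2e)^{lp}/L_p$. Now (iii) follows from (ii) and Lemma~\ref{sum}.

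The implication (iii)$\Rightarrow$(i) is clear.
\end{proof}

\begin{rem}
Let $m_p=(p+1)^\ga\log^s(p+e)$ with $s>\ga$, so that $\ga(\bM)=\ga$. Then $\tau_p$ is comparable to $p^\ga\log^{s-\ga}(p+e)$, and $\tau_p^pe^{-\omega(\tau_p)}\le L_p\le\tau_p^p$ with $\omega(\tau_p)=O(p)$. Thus, for uniform asymptotics in the sector of critical opening, the loss consists exactly in replacing the exponent $s$ by $s-\ga$. For nonuniform asymptotics there is no loss, by Corollary~\ref{strong}.
\end{rem}

\end{document}
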